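# Secant varieties to tangential varieties of Veronese embeddings of $\mathbb P^n$: a short proof

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Bernardi, Catalisano, Gimigliano and Idà reduced the conjecture on the dimensions of the secant varieties of $T_{n,d}$, the tangential variety of the Veronese variety, to the case $d=3$, and used a computer to settle it for $n\le 9$. We give a short self-contained proof of both results, with no use of a computer. Our arguments also yield the conjecture for all $d\ge4$ and all $n$ without assuming the cubic case. Finally, we reprove in a few lines their theorem on osculating varieties of Veronese surfaces.

## Introduction.

By the theorem of Alexander and Hirschowitz [AH1], only four of the secant varieties $\sigma_s(V_{n,d})$ of Veronese varieties of degree $d\ge3$ fail to have the expected dimension. For the tangential variety $T_{n,d}$, which parameterizes the forms $\ell^{d-1}m$ with $\ell,m$ linear, Catalisano, Geramita and Gimigliano [CGG] proposed the following analogue.

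**Conjecture 1.** *One has $\dim\sigma_s(T_{n,d})=\min\{s(2n+1),\binom{n+d}{n}\}-1$, except when:*

*i) $d=2$ and $4\le 2s\le n$;*

*ii) $d=3$ and $s=n\in\{2,3,4\}$.*

(The range in i) is printed as $2\le 2s<n$ in [BCGI2]. The correct range is the one above; see Remark 1.3 and [To].)

The cases $d=2$ and $s\le5$ are in [CGG], and the cases $n=2,3$ are in [B1]. The main theorem of [BCGI2] (Theorem 2.2 and Corollary 2.5 there) is the following.

**Theorem 0.1.** *If Conjecture 1 holds for $d=3$, it holds for every $d\geq 4$. It holds for all $d$ when $n\le9$.*

Abo and Vannieuwenhoven [AV] later completed the case $d=3$ by a computer-assisted proof, whose largest initial case concerns cubics in $\mathbb P^{79}$.

Our aim is a simpler proof of Theorem 0.1. We keep the plan of [BCGI2]: specialize to a hyperplane, correct the degree of the trace differentially, and finish the residual problem with 2-jets. We make three changes.

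- The inductive statement allows an arbitrary remainder scheme, and we use this freedom both on the trace and on the residual. No collision of schemes is then needed. The induction starts from $n=1$, so the theorem of [B1] and the computations of [CGG] are not needed either.
- Only one kind of differential specialization occurs. It is justified directly by the factorization of $x^3+\epsilon^3$.
- The computer check for cubics is replaced by one recursive inequality and two explicit configurations.

The reduction to cubics is Theorem 2.2, and the case $n\le9$ is Proposition 3.4. The recursive inequality also supplies, for every $n$, the two facts about cubics that the reduction uses. This gives a computer-free proof of a statement which, as far as we know, has so far depended on [AV].

**Theorem 0.2.** *Conjecture 1 holds for all $n$ and all $d\ge4$.*

We do not reprove the case $d=3$, $n\ge10$.

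The second result of [BCGI2] concerns the $k$-osculating variety $O_{k,n,d}$ of $V_{n,d}$, for $d\ge k+2$. The codimension of $\sigma_s(O_{k,n,d})$ is $h^0(\mathcal I_Y(d))$ for a scheme $Y$ lying between $X=\bigcup(k+1)P_i$ and $T=\bigcup(k+2)P_i$, where $P_1,\dots,P_s$ are generic points (see [BCGI1]).

**Conjecture 2a** ([BCGI1], [BCGI2]). *Let $N=\binom{n+d}n$. The variety $\sigma_s(O_{k,n,d})$ is defective exactly when*
$$h^1(\mathcal I_X(d))>\max\{0,\deg Y-N\}\quad\text{or}\quad h^0(\mathcal I_T(d))>\max\{0,N-\deg Y\}.$$

The case $n=2$ is Theorem 3.5 of [BCGI2]. We reprove it in Section 4.

## Section 1: Preliminaries and Notations.

**1.1 Notations.** The ground field is algebraically closed of characteristic $0$. We put $N(n,d)=\binom{n+d}n$ and $\mathbb P^n=\mathbb P(U)$.

A zero-dimensional scheme $Y$ is *independent* in degree $d$ if $h^1(\mathcal I_Y(d))=0$. It is *regular* in degree $d$ if $h^0(\mathcal I_Y(d))\,h^1(\mathcal I_Y(d))=0$. A subscheme of an independent scheme is independent.

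A *generic union* of connected schemes is obtained by moving each of them by its own generic projectivity. By semicontinuity, a vanishing for the generic union can be checked on any disjoint union of translates.

For a hypersurface $H$, the residual scheme $\mathrm{Res}_HY$ is defined by $\mathcal I_Y:\mathcal I_H$. A *2-jet* is a connected scheme of degree 2.

**Definition 1.2.** Given a point $P$ on a line $L$, the *$(2,3)$-scheme* with support $P$ and line $L$ is the scheme $Z$ defined by $I_P^3+I_L^2$. Its degree is $2n+1$. For $n=1$ it is $3P$.

Let $P=[\ell]$ and $L=\langle \ell,m\rangle$. A form contains $Z$ if and only if it is singular at $P$ and its Hessian at $P$ kills $m$. Thus $(I_Z)_d$ is the annihilator of $\ell^{d-2}\langle\ell,m\rangle U\subset S^dU$, which is the tangent space to the cone over $T_{n,d}$ at $\ell^{d-1}m$. By Terracini's lemma, $\sigma_s(T_{n,d})$ has the expected dimension if and only if a generic union of $s$ $(2,3)$-schemes is regular in degree $d$. This translation is due to [CGG].

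**Remark 1.3.** Let $H=\{x=0\}$ be a hyperplane through $P$, and let $2_HP$ be the 2-fat point of $H$ at $P$. In suitable local coordinates, with $L$ as the $y_1$-axis, $\mathcal O_Z$ has the basis $1,\ y_i,\ y_1y_i$ $(1\le i\le n)$. From this one reads off:

a) If $L\subset H$, then $Z\cap H$ is a $(2,3)$-scheme of $H$, and $\mathrm{Res}_HZ$ is the 2-jet on $L$.

b) If $L\not\subset H$, then $Z\cap H=2_HP$ and $\mathrm{Res}_HZ=2P$. In $\mathcal O_Z$ we have $x^2\neq0=x^3$. The scheme $Z\cap2H$ has degree $2n$, and its residual with respect to $H$ is $2_HP$.

A quadric contains $Z$ exactly when it is singular along $L$. Hence no quadric contains $s$ generic $(2,3)$-schemes if $2s>n$. If $2s\le n$, such quadrics form a space of dimension
$$\tbinom{n+2-2s}2=N(n,2)-s(2n+1)+2s(s-1).$$
This settles the case $d=2$.

The next fact is well known (see [CM]).

**Lemma 1.4.** *A generic 2-jet imposes $\min\{2,\dim V\}$ conditions on any space $V$ of forms of a fixed degree on $\mathbb P^n$, $n\ge1$.*

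*Proof.* This is clear if $\dim V\le 1$. If $f,g\in V$ are independent, then $f/g$ is not constant. So its derivative at a generic point in a generic direction is not zero, and $f,g$ remain independent on the jet. ∎

The following is a special case of the differential Horace lemma ([AH2], Proposition 9.1). In this case it has a direct proof.

**Lemma 1.5.** *Let $H$ be a hyperplane and $W$ a zero-dimensional scheme. Let $Z_1,\dots,Z_e$ be $(2,3)$-schemes supported at distinct points $P_i\in H$ outside $W$, with lines not in $H$. Assume that:*

*a) no nonzero form of degree $d$ on $H$ contains $(W\cap H)\cup\{P_1,\dots,P_e\}$;*

*b) no nonzero form of degree $d-1$ contains $\mathrm{Res}_HW\cup\bigcup(Z_i\cap2H)$.*

*Then no nonzero form of degree $d$ contains $W$ and $e$ generic $(2,3)$-schemes.*

*Proof.* Take an affine chart containing all the supports, with coordinates $(x,y)$ and $H=\{x=0\}$. For $\epsilon\ne0$, translate each $Z_i$ by $\epsilon$ in the $x$-direction. Write a polynomial of degree $\le d$ as $\epsilon^3f(y)+xg(x,y)$.

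In $\mathcal O_{Z_i}$ the element $x+\epsilon$ is a unit, and $\epsilon^3=(x+\epsilon)(x^2-\epsilon x+\epsilon^2)$. So if our polynomial contains $W$ and the translates, then
$$f=0\ \text{ in }\mathcal O_{W\cap H},\qquad \epsilon^3f+xg=0\ \text{ in }\mathcal O_W,$$
$$g(x+\epsilon,y)+(x^2-\epsilon x+\epsilon^2)f=0\ \text{ in each }\mathcal O_{Z_i}.$$
These equations are linear in $(f,g)$ and polynomial in $\epsilon$. It is enough to show that they have no nonzero solution for $\epsilon=0$.

For $\epsilon=0$ they say that $g$ contains $\mathrm{Res}_HW$ and each $Z_i\cap 2H$, so $g=0$ by b). Then $x^2f=0$ in $\mathcal O_{Z_i}$, that is, $f(P_i)=0$. Hence $f=0$ by a). ∎

**Lemma 1.6.** *Let $2\le n\le5$.*

*i) Exactly one cubic hypersurface contains $n$ generic $(2,3)$-schemes.*

*ii) A generic union of $n-1$ $(2,3)$-schemes is independent in degree 3.*

*Proof.* i) The cube of the hyperplane through the supports contains the schemes. For uniqueness, use coordinates $y$ and $x_i$, $i\in\mathbb Z/n$, with dual basis $w$, $v_i$. Take $\ell_i=v_i$ and $m_i=w+v_{i+1}$. A cubic singular at the points $[v_i]$ has the form
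$$\sum c_{ijk}x_ix_jx_k+y\sum c_{ij}x_ix_j+y^2\sum c_ix_i+cy^3,$$
where the coefficients are symmetric and vanish when an index is repeated. The conditions on the Hessians are
$$c_{ij}+c_{i,i+1,j}=0\quad(j\ne i),\qquad 2c_i+c_{i,i+1}=0.$$
Taking $j=i+1$ gives $c_{i,i+1}=0$, hence $c_i=0$. Taking $j=i-1$ then gives $c_{i-1,i,i+1}=0$. For $n=5$, taking $j=i+2$ gives $c_{i,i+2}=0$, and then $j=i-2$ gives $c_{i,i+1,i+3}=0$. So all $c_{ijk}$ vanish, hence all $c_{ij}$ do, and the cubic is $cy^3$.

ii) The case $n=2$ is clear. For $n>2$, put the lines of $n-2$ of the schemes in a hyperplane $H$. The trace is independent by induction. The residual consists of one $(2,3)$-scheme and $n-2$ generic 2-jets of $H$. The quadrics through the former make up a space of the expected dimension $\binom n2\ge2(n-2)$, which restricts injectively to $H$. By Lemma 1.4 the residual is independent in degree 2, and the residual exact sequence concludes the proof. ∎

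## 2. On Conjecture 1. Reduction to cubics.

**Definition 2.1.** Let $\mathbf{Prop}(n,d)$ be the statement: *every generic union in $\mathbb P^n$ of any number of $(2,3)$-schemes and one arbitrary subscheme $R$ of a $(2,3)$-scheme is regular in degree $d$.*

Write
$$N(n,d)=(2n+1)s_{n,d}+r_{n,d},\qquad 0\le r_{n,d}\le2n.$$
A subscheme of a $(2,3)$-scheme can be shrunk, or enlarged inside that scheme, one degree at a time. So every union as above contains, or is contained in, one of degree $N(n,d)$. To prove $\mathbf{Prop}(n,d)$ it therefore suffices to show that no nonzero form of degree $d$ contains $s_{n,d}$ generic $(2,3)$-schemes and a generically placed $R$ of degree $r_{n,d}$.

**Theorem 2.2.** *Assume that Conjecture 1 holds for cubics in dimensions $6,\dots,n$. Then $\mathbf{Prop}(n,d)$ holds for all $d\ge4$.*

*Proof.* We use induction on $n$ and $d$. Every zero-dimensional subscheme of $\mathbb P^1$ is regular, so let $n\ge2$. We may assume $\mathbf{Prop}(n-1,d)$, and $\mathbf{Prop}(n,d')$ for $4\le d'<d$.

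Let $s,r$ stand for $s_{n,d},r_{n,d}$, and $s',r'$ for $s_{n-1,d},r_{n-1,d}$. Write
$$r'=n\delta+e,\qquad \delta\in\{0,1\},\quad 0\le e\le n-1,$$
and put $t=s-s'$ and $u=t-\delta-e$. Since $r'\le 2n-2$, we have $\delta+e\le n-1$. The estimates in Step 4 show that $u>0$.

*Step 1. The specialization.* Fix a hyperplane $H$, and divide the $s$ schemes as follows:

- $s'$ of them have their support and line generic in $H$;
- $\delta+e$ of them have a generic support in $H$ and a generic line;
- the other $u$, and $R$, are generic.

We apply Lemma 1.5, taking $e$ schemes of the second group as the $Z_i$, and everything else as $W$.

When $(n,d)=(6,4)$ we have $r=2$ and $r'=5$, so $R$ is a 2-jet. In this one case we put $R$ generically in $H$ and take $\delta=0$, $e=3$, $u=2$.

*Step 2. The two conditions of Lemma 1.5.* The scheme in a) has degree $N(n-1,d)$. It is a generic union in $H$ of $s'$ $(2,3)$-schemes, $\delta$ 2-fat points and $e$ points (and a 2-jet in the case $(6,4)$). The $(2,3)$-schemes together with the 2-fat point are independent by $\mathbf{Prop}(n-1,d)$. The generic points and the jet then impose the remaining conditions, so a) holds.

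The scheme in b) has degree $N(n,d-1)$. It consists of $s'$ generic 2-jets of $H$ and of another part, which we call $B$. It is enough to prove:

**(A)** $B$ is independent in degree $d-1$;

**(B)** no nonzero form of degree $d-2$ contains $\mathrm{Res}_HB$.

Indeed, $(I_B)_{d-1}$ then has dimension $2s'$ and restricts injectively to $H$. By Lemma 1.4, no nonzero element of it contains the $s'$ jets.

Let $Y'$ be the union of the $t$ schemes of the last two groups and of $R$ (omit $R$ in the case $(6,4)$). It contains $B$. Since any $\delta+e\le n-1$ points lie on a hyperplane, $Y'$ is a *generic* union in $\mathbb P^n$. Moreover, $N(n,d)=N(n,d-1)+N(n-1,d)$ gives
$$t(2n+1)+r=N(n,d-1)+r'-2s'.\tag1$$

*Step 3. Proof of (A).* If $d\ge5$, then $r'\le2n-2\le2s'$ by A.1 in the Appendix. So $Y'$ is independent in degree $d-1$, by (1) and $\mathbf{Prop}(n,d-1)$.

Let $d=4$. Then $Y'$ lies in a generic union of $t^+$ $(2,3)$-schemes, where $t^+=t$ if $r=0$ and $t^+=t+1$ otherwise.

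- For $n\ge6$, A.1 gives $2s'\ge4n-2\ge r'+2n$. Hence $t^+(2n+1)\le N(n,3)$ by (1), and the hypothesis on cubics applies.
- For $n=3,4,5$ we have $t^+=2,3,5$ (see A.3), and Lemma 1.6 applies.
- For $n=2$, $B$ is a $(2,3)$-scheme and a 2-fat point. In suitable coordinates $a,b,c$, the cubics through $B$ are spanned by the monomials not divisible by $a^2$, $ab$ or $c^2$. These are $b^3$ and $b^2c$, so $B$ imposes 8 conditions, as required.

*Step 4. Proof of (B).* By Remark 1.3, $\mathrm{Res}_HB$ consists of $u$ generic $(2,3)$-schemes, $\delta$ points, $e$ schemes $2_HP_i$, and $R$ (omitted in the case $(6,4)$).

Suppose first that $d\ge5$, and put $\Delta=N(n-1,d-1)-2s'$. From (1) we get
$$u(2n+1)+r-N(n,d-2)=\Delta-2ne-(n+1)\delta\ \ge\ \Delta-2n(n-1).\tag2$$

*Case $d\ge6$.* By A.2 the left side of (2) is nonnegative, except possibly when $n=2$ and $e=1$, where it is at least $-2$. We conclude by $\mathbf{Prop}(n,d-2)$. In the exceptional case we also apply Lemma 1.4 to the generic 2-jet $2_HP_1$.

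*Case $d=5$.* For $n\ge6$, A.2 gives $\Delta\ge2n^2$. Hence $u(2n+1)\ge N(n,3)$ by (2), and the hypothesis on cubics applies.

For $n=2,3,4,5$ one finds $u=2,3,6,8$, with $r=1$ when $n=2$ and $e=1$ when $n=3$. So $\mathrm{Res}_HB$ always contains $n$ generic $(2,3)$-schemes and a further generic point. Lemma 1.6 i) applies.

*Case $d=4$.* Here $u\ge1$ by A.3. A quadric containing $\mathrm{Res}_HB$ is singular along $u$ generic lines, and its restriction to $H$ is singular at the $P_i$. Its vertex is not contained in $H$, so the quadric itself is singular at the $P_i$. Hence it is zero if $2u+e\ge n+1$.

By A.3 this inequality holds unless $n=2,4,5$. In these cases the quadrics singular along the $u$ lines and at the $P_i$ form a space of dimension $1,1,3$ respectively. Now $\mathrm{Res}_HB$ also contains a generic point if $n=2$ (as $\delta=1$), a generic point if $n=4$ (in $R$), and a generic point and a generic 2-jet if $n=5$ (as $\delta=1$ and $r=5$). So no quadric remains. ∎

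Taking $R=\emptyset$, we obtain the first assertion of Theorem 0.1.

## 3. On Conjecture 1. Cubics.

For a union $Y$ of $(2,3)$-schemes given by pairs $(\ell_i,m_i)$, put
$$W_Y=\sum\langle\ell_i^2,\ell_im_i\rangle U\subset S^3U.$$
Its codimension is $h^0(\mathcal I_Y(3))$.

**Lemma 3.1.** *No cubic contains 8 generic $(2,3)$-schemes in $\mathbb P^7$.*

*Proof.* Index a basis $v_i$ of $U$ by $G=\mathbb F_2^3$. Take $\ell_i=v_i$ and $m_i=\sum_{k\ne0}\mu_kv_{i+k}$. A cubic singular at the $[v_i]$ is a combination of squarefree monomials, with coefficients $c(E)$ indexed by the 3-subsets $E\subset G$.

The configuration is invariant under $G$, so we may assume $c(E+g)=\chi(g)c(E)$ for a character $\chi$. Each $E$ can be written uniquely as $g+(\Lambda\setminus 0)$, with $\Lambda$ a two-dimensional subspace and $g$ the sum of the elements of $E$. Thus $c(E)=\chi(g)\gamma_\Lambda$, for seven unknowns $\gamma_\Lambda$.

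The Hessian condition at $v_0$ is $\sum_{k\neq0,j}\mu_kc(\{0,j,k\})=0$ for all $j\ne0$. This reads
$$\sum_{\Lambda\ni j}\Big(\sum_{k\in\Lambda\setminus\{0,j\}}\chi(k)\mu_k\Big)\gamma_\Lambda=0\qquad(j\ne0).$$
For $\mu_k=\chi(k)$, the matrix of this system is twice the incidence matrix of the Fano plane, which is invertible. So for generic $\mu$ the matrices for all eight characters are invertible. ∎

Several $(2,3)$-schemes are never independent on quadrics. In a Horace step for cubics, the conditions lost in the residual reappear on the hyperplane. We carry them along and recover them at the next step. (Base loci play a comparable role for double points in [Ch].)

A linear form $\partial$ on $U$ extends to a derivation of the symmetric algebra. With $U'=\ker\partial$, it gives an exact sequence
$$0\to S^3U'\to S^3U\xrightarrow{\ \partial\ }S^2U\to0.\tag3$$

**Lemma 3.2.** *Let $B$ be a generic union of $p\geq 1$ $(2,3)$-schemes, with $2p\le n+1$, and let $A\subset U$ be the span of their lines. Let $\partial$ be generic and put $J_p=W_B\cap S^3U'$. Then:*

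*i) $\partial W_B=AU$, $\ \dim J_p=2p(p-1)$, and $J_p\subset S^3(A\cap U')$;*

*ii) a generic linear form $\partial'$ on $U'$ acts injectively on $J_p$.*

*Proof.* Choose a basis $\ell_i,m_i,z_j$ of $U$ with $\partial\ell_i=1$ and $\partial m_i=\partial z_j=0$. This shows in particular that $J_p$ is unique up to $GL(U')$.

i) The space $W_B$ is spanned by the $p(2n+1)$ monomials divisible by some $\ell_i^2$ or $\ell_im_i$. For $v\in U'$ we have $\partial(\ell_i^2v)=2\ell_iv$ and $\partial(\ell_im_iv)=m_iv$. Together with $\partial \ell_i^3=3\ell_i^2$ and $\partial(\ell_i^2m_i)=2\ell_im_i$, this gives $\partial W_B=AU$. Hence
$$\dim J_p=p(2n+1)-2p(n+1)+\tbinom{2p}2=2p(p-1).$$
The coefficient of $z_j$ in an element of $J_p$ lies in the span of the $\ell_i^2,\ell_im_i$, and it is killed by $\partial$. So it is zero, and $J_p\subset S^3A\cap S^3U'$.

ii) We may assume $p\ge2$, and it suffices to find one such $\partial'$. Let $a_i,b_i$ be the coordinates dual to $\ell_i,m_i$, so that $\partial=\sum a_i$. Take $\partial'=\sum\theta_ia_i$ with distinct $\theta_i$. Then
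$$M:=A\cap\ker\partial\cap\ker\partial'=M_0\oplus\langle m_1,\dots,m_p\rangle,$$
where $M_0\subset\langle\ell_1,\dots,\ell_p\rangle$ has dimension $p-2$. Any $p-2$ of the $a_i$ are independent on $M_0$.

We must show $W_B\cap S^3M=0$. Dually, we must show that the cubic monomials in the $a_i,b_i$ not divisible by any $a_i^2$ or $a_ib_i$ span the cubic forms on $M$. This is clear for $p=2$, so let $p\geq 3$.

Let $\beta$ be a monomial of degree $3-j$ in the $b_i$. Choose $p-3+j$ indices $i$ such that $b_i$ does not divide $\beta$. The squarefree products of $j$ of the corresponding $a_i$ are independent on $M_0$. Indeed, as usual for star configurations, each of them is the only one which is nonzero at the point where the other $p-3$ forms vanish. There are $\binom{p-3+j}j$ of them, so they span the forms of degree $j$ on $M_0$. Multiplying them by $\beta$, for all $\beta$, gives the claim. ∎

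For $2q\le n+2$, let $J_q\subset S^3U$ be the space obtained in this way from $q$ schemes in $\mathbb P^{n+1}$, and put $J_0=0$. Note that $J_1=0$ too. Let $c(n,s,q)$ be the codimension of $J_q+W_Y$ in $S^3U$, where $Y$ is a generic union of $s$ $(2,3)$-schemes. Thus $c(n,s,0)=c(n,s,1)=h^0(\mathcal I_Y(3))$.

**Lemma 3.3.** *If $2\le2p\le n-1$ and $2p+2q\le n+2$, then*
$$c(n,s+p,q)\le c(n-1,s,p)+\max\Big\{0,\ \tbinom{n+2-2p}2-2s-2q(q-1)\Big\}.$$

*Proof.* Fix $J_q$, and take $\partial$ and $B$ generic as in Lemma 3.2. Let $Y$ consist of $s$ schemes whose supports and lines are generic in $\mathbb P(U')$. Put $W=J_q+W_B+W_Y$. By (3), the codimension of $W$ is the sum of the codimensions of $W\cap S^3U'$ in $S^3U'$ and of $\partial W$ in $S^2U$.

The first space contains $J_p$ and the span of the traces of $Y$. So its codimension is at most $c(n-1,s,p)$.

The second space contains $AU$, and $S^2U/AU=S^2(U/A)$ has dimension $\binom{n+2-2p}2$. It also contains $\partial J_q$. By Lemma 3.2 (for $q\geq1$), $\partial J_q$ has dimension $2q(q-1)$ and lies in $S^2A_1$ for a space $A_1$ of dimension $2q-1$. Since $A$ is generic, $A\cap A_1=0$, so $\partial J_q$ injects into $S^2(U/A)$.

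Finally, $\partial W$ contains the spans $\langle\ell^2,\ell m\rangle$ of the $s$ residual 2-jets of $Y$. These project to generic 2-jets of $\mathbb P(U/A)$, because $U'\to U/A$ is onto. We conclude by Lemma 1.4. ∎

**Proposition 3.4.** *Conjecture 1 holds for $d=3$ and $n\le9$.*

*Proof.* The case $n=1$ is clear. Lemma 1.6 settles $2\le n\le5$, exceptions included. Lemma 3.1 settles $n=7$, since $N(7,3)=8\cdot15$.

We have $c(5,5,1)=1$. Also $c(5,5,2)=0$, because $J_2\neq0$ and its translates span the irreducible representation $S^3U$. Moreover $c(7,8,q)=0$ for all $q$. Lemma 3.3 now gives
$$
\begin{aligned}
&c(6,6,0)\le c(5,5,1)+5=6, &&c(6,7,0)\le c(5,5,2)=0,\\
&c(8,9,q)\le c(7,8,1)+12-2q(q-1)\quad(q\le3), &&c(8,10,0)\le c(7,8,2)=0,\\
&c(9,11,0)\le c(8,9,2)+3\le 11, &&c(9,12,0)\le c(8,9,3)=0.
\end{aligned}
$$
Since $84=6\cdot13+6$, $165=9\cdot17+12$ and $220=11\cdot19+11$, these are the required values for $n=6,8,9$. ∎

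With Theorem 2.2 and Remark 1.3, this completes the proof of Theorem 0.1. The rest of this section is needed only for Theorem 0.2.

**Proposition 3.5.** *Let $n\ge9$ and $\alpha_n=\sum_{j=1}^n\lceil j/7\rceil-1$.*

*i) A generic union of $\alpha_n$ $(2,3)$-schemes in $\mathbb P^n$ is independent in degree 3.*

*ii) No cubic contains $s\ge n(n-1)/4$ generic $(2,3)$-schemes.*

*Proof.* i) Put $p_n=\lceil n/7\rceil$. We show by induction that
$$c(n,\alpha_n,p_{n+1})\le N(n,3)-\alpha_n(2n+1)-\dim J_{p_{n+1}},$$
which implies the assertion. For $n=9$, Lemma 3.3 gives $c(9,10,2)\le c(8,9,1)+14\le26$, as required.

For $n\ge10$, apply Lemma 3.3 with $s=\alpha_{n-1}$, $p=p_n$ and $q=p_{n+1}$. By A.4, the second entry of the maximum is nonnegative. The inductive step then follows from the identity $\binom{n+2-2p}2=N(n,2)-p(2n+1)+\dim J_p$.

ii) For $n=9$, twelve schemes suffice. For $n\ge10$, apply Lemma 3.3 with $p=\lfloor(n-1)/2\rfloor$, $q=0$ and $s\ge12$. The maximum is $0$, so passing from $n-1$ to $n$ costs at most $(n-1)/2$ further schemes. ∎

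*Proof of Theorem 0.2.* The proof of Theorem 2.2 uses its hypothesis only twice: for the $t^+$ schemes of Step 3 when $d=4$, and for the $u$ schemes of Step 4 when $d=5$. For $n\le9$ we have Proposition 3.4. For $n\ge10$, A.5 shows that $t^+\le\alpha_n$ and $u\ge n(n-1)/4$, so Proposition 3.5 applies. Hence $\mathbf{Prop}(n,d)$ holds for all $n$ and all $d\ge4$. ∎

## 4. On Conjecture 2a. The plane.

The tangent space to the cone over $O_{k,2,d}$ at $\ell^{d-k}F$ is $\ell^{d-k}S^kU+\ell^{d-k-1}FU$. By Terracini's lemma and apolarity, $(I_Y)_d$ can therefore be described as follows. For $f\in(I_X)_d$, let $f_i$ be its part of degree $k+1$ at $P_i$, which is a binary form. Then $f\in(I_Y)_d$ if and only if $F_i(\partial)f_i=0$ for all $i$, where the $F_i$ are generic binary forms of degree $k$, acting by differentiation. In particular $\deg Y=\deg X+2s$.

**Theorem 4.1.** *For $n=2$ one has*
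$$h^0(\mathcal I_Y(d))=\max\{h^0(\mathcal I_X(d))-2s,\ h^0(\mathcal I_T(d))\}.$$
*Consequently Conjecture 2a holds for $n=2$.*

*Proof.* The inequality $\ge$ is clear. Impose the conditions on $(I_X)_d$ one point at a time, and let $V$ be the space of the forms $f_i$ which still occur when we reach $P_i$.

As in [BCGI2], specialize $F_i$ to a power $v^k$. The condition then says that $f_i$ has a double root at $v\in\mathbb P^1$. By Lemma 1.4, a generic $F_i$ thus imposes $\min\{2,\dim V\}$ conditions.

If every point imposes two conditions, we are done. Otherwise $\dim V\le1$ for some $i$, and the condition at $P_i$ forces $f_i=0$. So all forms in $(I_Y)_d$ have multiplicity at least $k+2$ at $P_i$. The generic data $(P_j,F_j)$ can be permuted, so the same holds at every $P_j$. Hence $(I_Y)_d=(I_T)_d$.

Finally, defectivity means $h^0(\mathcal I_Y(d))>\max\{0,N-\deg Y\}$, and
$$h^0(\mathcal I_X(d))-2s=N-\deg Y+h^1(\mathcal I_X(d)).$$
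The two entries of the maximum therefore give the two alternatives of Conjecture 2a. ∎

## APPENDIX: Calculations

Except in A.4, the notation is that of the proof of Theorem 2.2.

**A.1** *One has $s'\ge n-1$, and $s'\ge2n-1$ if $n\ge6$.*

We have $N(n-1,d)\ge\binom{n+3}4$. The ratio $\binom{n+3}4/n^2$ is increasing. It exceeds $2$ for $n=4$ and exceeds $4$ for $n=7$. The remaining cases $n=2,3,6$ read $5\ge3$, $15\ge10$ and $126\ge121$.

**A.2** *Bounds for $\Delta$.* Since $s'\le N(n-1,d)/(2n-1)$, we have
$$\Delta\ge\rho\,N(n-1,d-1),\qquad \rho=1-\frac{2(n+d-1)}{d(2n-1)},$$
and $\rho$ increases with $n$ and with $d$.

- If $d=5$ and $n\ge6$, then $\Delta\ge\frac7{11}\binom{n+3}4\ge\frac7{11}\cdot\frac72n^2>2n^2$.
- If $d\ge6$ and $n\ge4$, then $\Delta\ge\frac7{15}\binom{n+4}5\ge2n(n-1)$. The last inequality holds for $n=4$, and the ratio of its two sides is increasing.
- If $n=3$ and $d\ge7$, then $\Delta\ge\frac7{15}\cdot28>12$. If $(n,d)=(3,6)$, then $\Delta=11$, $\delta=1$ and $e=0$, so (2) equals $7$.
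- If $n=2$ and $d\ge6$, then $\Delta=(d-2+2r')/3$. For $r'=0,1,2$, (2) equals $(d-2)/3$, $d/3-4$ and $(d-7)/3$ respectively. Note that $r'=2$ forces $d\ge7$.

**A.3** *The case $d=4$.* The first values are the following; the starred ones come from the modification in Step 1.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $s$ | 1 | 3 | 5 | 7 | 11 | 16 | 22 | 29 | 37 | 47 | 59 | 72 |
| $r$ | 2 | 0 | 0 | 7 | 5 | 2 | 0 | 2 | 12 | 14 | 8 | 20 |
| $\delta$ | | 1 | 0 | 0 | 1 | 0 | 0 | 0 | 0 | 1 | 1 | 0 |
| $e$ | | 0 | 0 | 0 | 2 | 3* | 2 | 0 | 2 | 2 | 3 | 8 |
| $u$ | | 1 | 2 | 2 | 1 | 2* | 4 | 7 | 6 | 7 | 8 | 5 |

In general, $t$ differs by less than $1$ from
$$\frac{N(n,4)}{2n+1}-\frac{N(n-1,4)}{2n-1}=\frac{n^2}{16}+\frac n3+\frac{29n^2-16}{16(4n^2-1)}.$$
The last fraction lies between $0$ and $\frac12$, so
$$\frac{n^2}{16}+\frac n3-1<t<\frac{n^2}{16}+\frac n3+\frac32.\tag4$$
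For $n\ge12$ this gives $t\ge n+1$. Hence $u\ge2$, and $2u+e=2t-2\delta-e\ge n+2$, because $2\delta+e\le n$.

**A.4** *For $n\ge10$ one has $2\alpha_{n-1}+2p_{n+1}(p_{n+1}-1)\le\binom{n+2-2p_n}2$.*

If $n\equiv j \pmod 7$ with $0\le j\le6$, then $\alpha_n+1=\big(n(n+7)+j(7-j)\big)/14$. Therefore
$$\frac{n(n+7)}{14}-1\le\alpha_n<\frac{n(n+7)}{14}.\tag5$$
Using $p_n\le(n+6)/7$, the left side of the claimed inequality is at most $(9n^2+49n)/49$, and the right side is at least $(5n+2)(5n-5)/98$. This suffices for $n\ge17$.

For $n=10,\dots,16$ the left sides are $24,28,32,36,48,52,58$, and the right sides are $28,36,45,55,66,55,66$.

**A.5** *Let $n\ge10$. Then $t+1\le\alpha_n$ for $d=4$, and $u\ge n(n-1)/4$ for $d=5$.*

Let $d=4$. For $n\ge13$ we have $n^2/112+n/6\ge7/2$, so the claim follows from (4) and (5). For $n=10,11,12$ we have $t+1=11,13,14$ and $\alpha_n=12,14,16$.

Let $d=5$. Then $\rho>2/3$, so $\Delta\ge\frac23\binom{n+3}4=\frac n6N(n,3)$. Since $N(n,3)\ge n^2(n+6)/6$ and $r\le 2n$, (2) gives
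$$u(2n+1)\ \ge\ n^2\Big(\frac{(n+6)^2}{36}-2\Big)\ \ge\ \frac{n^3}2\ \ge\ (2n+1)\frac{n(n-1)}4 .$$

## REFERENCES

[AH1]: J. Alexander, A. Hirschowitz. *Polynomial interpolation in several variables.* J. Algebraic Geom. **4** (1995), 201–222.

[AH2]: J. Alexander, A. Hirschowitz. *An asymptotic vanishing theorem for generic unions of multiple points.* Invent. Math. **140** (2000), 303–325.

[AV]: H. Abo, N. Vannieuwenhoven. *Most secant varieties of tangential varieties to Veronese varieties are nondefective.* Trans. Amer. Math. Soc. **370** (2018), 393–420.

[B1]: E. Ballico. *On the secant varieties to the tangent developable of a Veronese variety.* J. Algebra **288** (2005), 279–286.

[BCGI1]: A. Bernardi, M.V. Catalisano, A. Gimigliano, M. Idà. *Osculating varieties of Veronese varieties and their higher secant varieties.* Canad. J. Math. **59** (2007), 488–502.

[BCGI2]: A. Bernardi, M.V. Catalisano, A. Gimigliano, M. Idà. *Secant varieties to osculating varieties of Veronese embeddings of $\mathbb P^n$.* J. Algebra **321** (2009), 982–1004; arXiv:0807.2455.

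[CGG]: M.V. Catalisano, A.V. Geramita, A. Gimigliano. *On the secant varieties to the tangential varieties of a Veronesean.* Proc. Amer. Math. Soc. **130** (2002), 975–985.

[Ch]: K. Chandler. *Linear systems of cubics singular at general points of projective space.* Compositio Math. **134** (2002), 269–282.

[CM]: C. Ciliberto, R. Miranda. *Interpolation on curvilinear schemes.* J. Algebra **203** (1998), 677–678.

[To]: D.A. Torrance. *Terracini loci of tangential varieties of Veroneseans.* arXiv:2610.27625 (2026).
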